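\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{algorithm,algorithmic,float}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\EoL}{\textsc{End-of-Line}}
\newcommand{\lo}{\underline\alpha}
\newcommand{\hi}{\overline\alpha}
\newcommand{\head}[1]{\par\addvspace{0.8\baselineskip}\noindent\textbf{#1}\enspace\ignorespaces}

\title{The Parameterized Complexity of GSP Autobidding Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
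\maketitle

\begin{abstract}
Huang, Liu, Yan, and Wang showed that exact autobidding equilibria of generalized second-price (GSP) shopping auctions are computable in polynomial time when the number $n$ of advertisers or the number $K$ of slots is fixed. The degree of their polynomials is quadratic or cubic in the parameter. We compute an exact equilibrium, under budget or return-on-investment (ROI) constraints, in time $(K+1)^{O(\min\{n,K\})}L^{O(1)}$, where $L$ is the input length. The problem is therefore fixed-parameter tractable in $K$, and the degree for fixed $n$ is linear in $n$. We also prove that linear degree is optimal if \EoL{} on circuits with $N$ gates requires time $2^{\Omega(N)}$. Under this hypothesis, both models require time $L^{\Omega(n)}$ for fixed $n$, time $K^{\Omega(n)}$ when $K=n^{1+\xi}$ for a constant $\xi>0$, and time $2^{\Omega(K)}$ in general. The algorithms rest on the existence of an equilibrium whose rankings form a single chain. The lower bounds rest on a way to make a constant number of advertisers evaluate $\Omega(\log(K/n))$ Boolean gates.
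\end{abstract}

\noindent\textbf{Keywords:} Autobidding, generalized second-price auctions, fixed-parameter tractability, exponential time hypothesis for PPAD.

\section{Introduction}

A sponsored-shopping advertiser controls an entire catalog with one number. Its bidding agent multiplies all product values by a common factor, the platform sorts all bids into one list, and each displayed product pays the next bid of a different advertiser. An equilibrium consists of multipliers and a lottery over tied rankings that together meet every budget or ROI constraint. The multipliers have only $n$ degrees of freedom, but the lottery can involve exponentially many rankings.

Finding an exact equilibrium is FIXP-complete in general~\cite{HLN26,HLY26,Shi26}. Huang, Liu, Yan, and Wang~\cite{HLYW26} gave the first algorithms for small markets. With $M$ items, their running times are $M^{n^3+O(n^2)}$ for fixed $n$, and $M^{O(K^3)}$ for budgets or $M^{O(K^2)}$ for ROI with fixed $K$. These bounds leave a basic question: \emph{must the degree of the polynomial grow with the parameter, and if so, how fast?} We show that it need not grow with $K$, and that it grows linearly with $n$ under an exponential time hypothesis. Three ideas are involved.

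\head{Principle I: Ranking Chains.}
An algorithm does not have to represent every attainable outcome. Some equilibrium uses only $n+1$ rankings, obtained from one bid profile by raising the advertisers' multipliers slightly, one advertiser at a time. The whole support is then described by a point in $\R^{n+1}$ and a permutation, so there are only $(nK+1)^{O(n)}$ supports to try.

\head{Principle II: Few Contenders.}
Under ROI constraints, the $K+1$ advertisers with the highest values determine an equilibrium. Under budgets, arbitrarily many advertisers may share the last slots. In that case only $K$ of them, identified by their budgets, can bid above the last displayed bid. All the others enter the equilibrium conditions through $K+1$ inequalities.

\head{Principle III: Digit Packing.}
A multiplier can store all the wires of a Boolean circuit, with the wires that are needed first in the leading digits. Evaluating the next $\ell$ gates adds to this number a step function with $4^\ell$ pieces. Constantly many advertisers and $O(4^\ell)$ items implement such a function.

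\medskip
The first two principles give the algorithm. We write ABE-B and ABE-R for equilibria under budget and ROI constraints.

\begin{theorem}[Exact Equilibria in Small Markets]\label{thm:main}
An exact ABE-B and an exact ABE-R can be computed deterministically in time
\[
(K+1)^{O(\min\{n,K\})}\,L^{O(1)},
\]
where $L$ is the input length and all hidden constants are universal. The output consists of algebraic multipliers and a distribution on at most $n+1$ valid group-consecutive rankings. For ROI, at most $\min\{n+1,K+2\}$ rankings are used.
\end{theorem}

In particular, the time is polynomial for up to $O(\log L/\log\log L)$ slots. The third principle gives lower bounds under the following assumption.

\begin{hypothesis}[Linear-Exponent ETH for PPAD]\label{hyp:eth}
There is $\delta_0>0$ such that no deterministic algorithm solves \EoL{} on circuits with $N$ gates in time $O(2^{\delta_0N})$.
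\end{hypothesis}

This is the analogue for PPAD of the usual exponential time hypothesis. It is stronger than the form in~\cite{BPR16,Rub16}, which asserts only a bound of $2^{N/\operatorname{polylog}N}$, so we record the consequences of both forms.

\begin{theorem}[Lower Bounds]\label{thm:lower}
Under Hypothesis~\ref{hyp:eth} there is $c>0$ such that the following hold in both models, even when $K=M$ and all click-through rates are one.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item For every sufficiently large fixed $n$, no algorithm finds an exact equilibrium in time $O(L^{cn})$.
\item No algorithm does so in time $2^{cK}L^{O(1)}$.
\item For every fixed rational $\xi>0$, no algorithm does so in time $(K/n)^{cn}L^{O(1)}$ on instances with $K=\lceil n^{1+\xi}\rceil$.
\end{enumerate}
The weaker hypothesis of~\cite{BPR16,Rub16} excludes the running times $2^{K^{1-\xi}}L^{O(1)}$ and $2^{n^{O(1)}}L^{n^{1-\xi}}$ for every $\xi\in(0,1)$.
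\end{theorem}

Parts (a) and (c) match Theorem~\ref{thm:main} up to the constant in the exponent, and part (a) rules out fixed-parameter tractability in $n$. Part (b) leaves a factor of $\log K$ in the exponent, which we have not been able to remove. Table~\ref{tab:overview} compares the bounds.

\begin{table}[t]
\centering\small
\caption{Time to Compute an Exact Equilibrium. Factors $L^{O(1)}$ are omitted. The lower bounds assume Hypothesis~\ref{hyp:eth}.}
\label{tab:overview}
\vspace{0.5em}
\begin{tabular}{@{}lllll@{}}
\toprule
\textbf{Parameter}&\textbf{Model}&\textbf{Previous~\cite{HLYW26}}&\textbf{This Paper}&\textbf{Lower Bound}\\
\midrule
Advertisers $n$&Both&$M^{n^3+O(n^2)}$&$(K+1)^{O(n)}\le M^{O(n)}$&$M^{\Omega(n)}$\\
Slots $K$&ABE-B&$M^{O(K^3)}$&$(K+1)^{O(K)}$&$2^{\Omega(K)}$\\
Slots $K$&ABE-R&$M^{O(K^2)}$&$(K+1)^{O(K)}$&$2^{\Omega(K)}$\\
\bottomrule
\end{tabular}
\end{table}

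\subsection{Context and Related Work}

\head{Sponsored-Shopping Equilibria.}
The model is due to D\"utting et al.~\cite{DLPST26}. Hansen, Li, and Nie~\cite{HLN26} proved FIXP membership and PPAD-completeness of approximation. FIXP-hardness was shown by Shimizu~\cite{Shi26} for budgets, and by Huang, Liu, and Yan~\cite{HLY26} for both models and catalogs of constant size. Those reductions use separate advertisers for each gate, so they do not constrain the degree for fixed $n$. From~\cite{HLN26} we borrow a guard advertiser that supplies reference bids, the separation of gadgets by value scale, and the use of near-identical catalogs to tie ROI multipliers.

\head{Exact Algorithms for Small Markets.}
Enumerating cells of bid comparisons goes back to algorithms for second-price pacing with few buyers~\cite{YWL26} or few goods~\cite{HYWL26}. The closest work is~\cite{HLYW26}. We reuse its recovery of multipliers from the last displayed bid and its description of a large tie by a submodular polytope. Our chains replace its Minkowski sums and its enumeration of supports. They come from the Freudenthal--Kuhn triangulation~\cite{Kuhn60}, which couples roundings through one uniform random variable. A coupling of that kind is applied to insertion positions in~\cite{HLN26}.

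\head{Fixed Points and Fine-Grained Reductions.}
Our reduction uses the planar embedding of \EoL{} by Chen and Deng~\cite{CD09}, the sign labels of~\cite{DFHM24}, and the averaging argument of~\cite{DGP09}. Storing a string in well-separated digits is a technique from the theory of neural networks~\cite{SS95,BMM98}. Trading many Boolean variables for a few large ones is standard in parameterized lower bounds~\cite{CHKX06}. The point specific to our setting is that the order of the digits routes all wires without additional advertisers.

\section{Preliminaries}

We follow the model and notation of~\cite{HLN26,HLYW26}.

\subsection{Auction Model}

Each advertiser $i\in[n]$ owns at least one item, and each item has a positive rational value. There are $M$ items, and $u_i$ is the highest value of advertiser $i$. The $K\le M$ slots have rational click-through rates (CTRs) $1\ge c_1\ge\dots\ge c_K>0$, and $c_k=0$ for $k>K$. At a multiplier profile $\alpha$, an item of value $v$ owned by $i$ bids $\alpha_iv$.

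A \emph{ranking} $a$ is an order of all items, and its first $K$ items are \emph{displayed}. It is \emph{valid at $\alpha$} if its bids are nonincreasing. The \emph{price} of an item is the bid of the first later item with a different owner, or zero if there is none. We use this definition for every ranking, so prices are linear in $\alpha$ once $a$ is fixed. In a valid ranking, the price is the highest later bid of another owner and is at most the item's own bid. The value $V_i(a)$ and payment $P_i(a,\alpha)$ are the sums of the values and prices of $i$'s items, each weighted by the CTR of its position.

A \emph{group} is a maximal set of items with the same owner and value. A \emph{group-consecutive} ranking lists each group as a block in a fixed internal order. We identify such a ranking with an order of the groups.

\subsection{Autobidding Equilibria}

In the budget model, each advertiser has a rational budget $B_i>0$, multipliers lie in $[\lo,\hi]=[0,1]$, and the \emph{slack} is $R_i(a,\alpha)=B_i-P_i(a,\alpha)$. In the ROI model, multipliers lie in $[\lo,\hi]=[1,A]$ and $R_i(a,\alpha)=V_i(a)-P_i(a,\alpha)$. The cap $A$ is one plus the ratio of the total value of all items to the smallest value. Our algorithms work for any rational cap $A>1$, and we keep the original cap when we delete items.

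\begin{definition}[Exact Equilibrium]
A profile $\alpha\in[\lo,\hi]^n$ and a distribution $\pi$ on rankings valid at $\alpha$ form an \emph{exact equilibrium} if each expected slack $r_i=\mathbb E_{a\sim\pi}R_i(a,\alpha)$ satisfies $r_i\ge0$ and $(\hi-\alpha_i)r_i=0$.
\end{definition}

\head{Computational Conventions.}
Time is measured in bit operations, and algebraic numbers have their standard exact representation. We write $x^+=\max\{x,0\}$ and $x(U)=\sum_{i\in U}x_i$. We use two published results.

The first is the \emph{sampling theorem}~\cite[Theorem~13.22]{BPR06}. Given $s\ge2$ polynomials of degree at most three in $q$ variables, with rational coefficients of bit length $\tau$, one can compute in time $s^{O(q)}\tau^{O(1)}$ a point realizing each sign vector that they attain on $\R^q$. The coordinates of each point lie in one explicitly given number field of degree $2^{O(q)}$. The second is that a linear program over a real number field can be solved in time polynomial in its encoding length and the degree of the field~\cite{AB94}.

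\section{Common Structural Foundations}

Our algorithms repeatedly solve a smaller auction and then put the deleted groups back. The following lemma says when this is harmless.

\begin{lemma}[Restoring Undisplayed Groups]\label{lem:restore}
Let $a$ be an order of some of the groups that is valid at $\alpha$ and contains at least $K$ items. Suppose each omitted group bids at most the $K$th bid of $a$, and at most the price of every displayed item with a different owner. Then there is a valid group-consecutive ranking of all items with the same displayed items and prices as $a$.
\end{lemma}

\begin{proof}
Keep the groups of $a$ that meet the first $K$ positions, and append all other groups in order of their bids. The first assumption makes this ranking valid. A displayed price is a maximum over later bids of other owners, and by the second assumption the new groups do not raise it.
\end{proof}

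\begin{lemma}[Catalog Truncation]\label{lem:truncate}
Delete all but the $K$ most valuable groups of each advertiser. Every group-consecutive equilibrium of the resulting auction with positive multipliers extends to the original auction, with the same multipliers and no more rankings.
\end{lemma}

\begin{proof}
If advertiser $i$ loses a group, it retains at least $K$ items. The last of them has position at least $K$, so it follows every displayed item of another owner. It also bids at least as much as each deleted item of $i$. Lemma~\ref{lem:restore} therefore applies to each ranking in the support.
\end{proof}

In Sections~\ref{sec:adv} and~\ref{sec:slots} we thus assume that each advertiser has at most $K$ groups.

\section{Ranking Chains with Few Advertisers}\label{sec:adv}

Two advertisers tied at $m$ different bid levels admit $2^m$ valid rankings. We will see that an equilibrium never needs to break these ties independently. The argument is the same for budgets and ROI.

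\begin{theorem}[Exact Computation with Few Advertisers]\label{thm:adv}
In either model, an exact equilibrium on at most $n+1$ group-consecutive rankings can be computed in time $(nK+1)^{O(n)}L^{O(1)}$.
\end{theorem}

\head{Chains.}
Fix one tie-breaking order on all groups. For $C\subseteq[n]$ and $\beta\in\R_{>0}^C$, let $\rank(\beta)$ list the groups owned by $C$ in order of their bids at $\beta$, with ties broken by the fixed order.

\begin{definition}[Ranking Chain]
A \emph{$C$-chain} is a sequence of group orders
\[
a^k=\rank\bigl(\beta+\varepsilon\mathbf 1_{\{i_1,\dots,i_k\}}\bigr),\qquad k=0,\dots,|C|,
\]
where $\beta\in\R_{>0}^C$, $\varepsilon>0$, and $i_1,\dots,i_{|C|}$ is an ordering of $C$.
\end{definition}

Restricting the terms of an $[n]$-chain to the groups owned by $C$ gives exactly the terms of a $C$-chain, some of them repeated.

\head{Equilibrium Constraints.}
Given an $[n]$-chain, introduce unknown multipliers $\alpha$ and weights $w_0,\dots,w_n$. Put $r_i=\sum_kw_kR_i(a^k,\alpha)$ and require
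\begin{equation}\label{eq:chain}
\left\{\begin{aligned}
&\alpha\in[\lo,\hi]^n,\quad \alpha>0,\quad w\ge0,\quad \textstyle\sum_kw_k=1,\\
&a^0,\dots,a^n\text{ are valid at }\alpha,\\
&r_i\ge0,\quad(\hi-\alpha_i)r_i=0\qquad(i\in[n]).
\end{aligned}\right.
\end{equation}
Every solution is an exact equilibrium, which we call a \emph{chain equilibrium}.

\begin{lemma}[Existence of Chain Equilibria]\label{lem:exist}
System~\eqref{eq:chain} is feasible for some $[n]$-chain.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and let $X=[\lo,\hi]^n$. For $\alpha\in X$ and a single uniform $U\in[0,1)$, define
\[
\beta^U_i=\varepsilon\bigl(1+\lfloor\alpha_i/\varepsilon+U\rfloor\bigr),
\qquad
F^\varepsilon_i(\alpha)=\mathbb E_U\,R_i\bigl(\rank(\beta^U),\alpha\bigr).
\]
Then $\alpha_i<\beta_i^U<\alpha_i+2\varepsilon$. As $U$ grows, each coordinate rises by $\varepsilon$ at most once, in decreasing order of the fractional parts of $\alpha_i/\varepsilon$. Hence $\rank(\beta^U)$ is distributed on one chain, and every term of this chain is valid at a profile within $2\varepsilon$ of $\alpha$.

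Moving $\alpha$ to $\alpha'$ changes $\beta^U$ with probability at most $\|\alpha-\alpha'\|_1/\varepsilon$, so $F^\varepsilon$ is continuous. Brouwer's theorem gives a point $\alpha^\varepsilon=\Pi(\alpha^\varepsilon+F^\varepsilon(\alpha^\varepsilon))$, where $\Pi$ is the projection onto $X$. There are finitely many chains. We may therefore let $\varepsilon\to0$ along a sequence on which the chain is constant and both $\alpha^\varepsilon$ and the weights converge. Validity is a closed condition, so every term of the chain is valid at the limit $\alpha$. Also $\alpha=\Pi(\alpha+r)$.

The last identity gives $r_i\le0$ when $\alpha_i<\hi$, and $r_i\ge0$ when $\alpha_i>\lo$. Suppose $\alpha_i=\lo$, and recall that prices are at most bids. In the ROI model this gives $r_i\ge0$. In the budget model it gives $r_i=B_i>0$, which is impossible, so $\alpha>0$. All conditions in~\eqref{eq:chain} hold.
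\end{proof}

\begin{lemma}[Listing Chains]\label{lem:list}
All $C$-chains can be listed in time $(|C|K+1)^{O(|C|)}L^{O(1)}$, and there are at most $(|C|K+1)^{O(|C|)}$ of them.
\end{lemma}

\begin{proof}
Consider the linear forms $\varepsilon$, $\beta_i$, and
\[
v(\beta_i+e\varepsilon)-v'(\beta_j+e'\varepsilon),\qquad e,e'\in\{0,1\},
\]
where $i,j\in C$ own groups of values $v,v'$. These are $O(|C|^2K^2)$ forms in $|C|+1$ variables. Their signs and the ordering of $C$ determine the chain. List the sign vectors by the sampling theorem, and combine those having $\beta,\varepsilon>0$ with each of the $|C|!$ orderings.
\end{proof}

\head{Correctness and Running Time.}
\begin{proof}[Proof of Theorem~\ref{thm:adv}]
Solve~\eqref{eq:chain} for every chain. Each system has $2n+1$ variables and $O(n^2K)$ constraints of degree at most three. The sampling theorem and Lemma~\ref{lem:list} give the time bound, and Lemma~\ref{lem:exist} guarantees a solution.
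\end{proof}

\section{Few Contenders with Few Slots}\label{sec:slots}

We now remove $n$ from the exponent. Number the advertisers so that $u_1\ge\dots\ge u_n$.

\subsection{ROI Constraints: A Kernel of \texorpdfstring{$K+1$}{K+1} Advertisers}

\begin{theorem}[Exact ABE-R Computation with Few Slots]\label{thm:roi}
An exact ABE-R with at most $K+1$ nonunit multipliers and at most $K+2$ group-consecutive rankings can be computed in time $(K+1)^{O(K)}L^{O(1)}$.
\end{theorem}

\begin{proof}
If $n\le K+1$, apply Theorem~\ref{thm:adv}. Otherwise apply it to the first $K+1$ advertisers. In each ranking of the resulting equilibrium, one of them has no displayed item, and its top item bids at least $u_{K+1}$. So the $K$th bid and all displayed prices are at least $u_{K+1}$. Give the remaining advertisers multiplier one and restore their groups by Lemma~\ref{lem:restore}. They are never displayed, so their slack is zero, and no other slack changes.
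\end{proof}

\subsection{Budget Constraints: Aggregating the Crowd}

\begin{theorem}[Exact ABE-B Computation with Few Slots]\label{thm:budget}
An exact ABE-B on at most $n+1$ group-consecutive rankings can be computed in time $(K+1)^{O(K)}L^{O(1)}$.
\end{theorem}

By Theorem~\ref{thm:adv} we may assume $n>2K$. Algorithm~\ref{alg:budget} has two phases, according to whether few or many advertisers can reach the last displayed bid.

\begin{algorithm}[H]
\small
\caption{Exact ABE-B with Few Slots}\label{alg:budget}
\begin{algorithmic}[1]
\STATE \textbf{Phase I: Sparse Boundary.}
\FORALL{$[2K]$-chains}
\STATE Solve~\eqref{eq:chain} for the first $2K$ advertisers, together with~\eqref{eq:sparse}.
\STATE If it is feasible, restore the other advertisers with multiplier one and \textbf{return}.
\ENDFOR
\STATE \textbf{Phase II: Crowded Boundary.}
\FORALL{configurations}
\STATE Solve~\eqref{eq:crowd}.
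\STATE If it is feasible, recover the multipliers, decompose the threshold payments, and \textbf{return}.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\head{Threshold Recovery.}
Fix a chain equilibrium of the full auction. Let $t>0$ be its $K$th highest bid, and let $h\le K-1$ be the number of items bidding above $t$. Define
\[
S=\{i:\alpha_iu_i>t\},\qquad E=\{i\notin S:u_i>t\},\qquad Z=\{i:u_i=t\}.
\]
Note that $|S|\le h$. As observed in~\cite{HLYW26},
\begin{equation}\label{eq:recover}
\alpha_i=\min\{1,t/u_i\}\qquad(i\notin S).
\end{equation}
Indeed, a smaller multiplier would leave $i$ undisplayed, with positive slack and $\alpha_i<1$.

\head{A Sparse Boundary.}
Suppose $u_{2K}<t$. Every advertiser $i\ge2K$ is undisplayed and has multiplier one. The top item of advertiser $2K$ bids at least as much as any item of a later advertiser, so deleting the later advertisers changes no displayed price. Hence some $[2K]$-chain solves~\eqref{eq:chain} for the first $2K$ advertisers together with
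\begin{equation}\label{eq:sparse}
\alpha_{2K}=1,\qquad u_{2K}<\text{the $K$th bid in }a^0.
\end{equation}
Conversely, in any such solution advertiser $2K$ is undisplayed, so all displayed prices are at least $u_{2K}$. Lemma~\ref{lem:restore} restores the later advertisers with multiplier one and payment zero. This gives an ABE-B of the full auction.

\head{A Crowded Boundary.}
Suppose now that $t\le u_{2K}$. Then $E\cup Z$ has at least $2K-|S|\ge K+1$ members, each with top bid exactly $t$. In every valid ranking one of them has no displayed item. This determines the prices:
\begin{itemize}[itemsep=1pt]
\item a displayed item bidding $t$ has price $t$;
\item an item bidding above $t$ pays the next bid above $t$ of another owner, or $t$ if there is none.
\end{itemize}
The orders above $t$ and at $t$ therefore contribute to payments separately. We can also locate $S$.

\begin{lemma}[Few Contenders]\label{lem:contenders}
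The set $S$ lies among the $K$ advertisers with the largest budgets in $\{i:u_i>t\}$, however ties between budgets are broken.
\end{lemma}

\begin{proof}
Let $i\in S$. Its top item always occupies one of the first $h$ slots at a price of at least $t$, so $B_i\ge tc_h$. Each member of $E$ has multiplier below one and spends its entire budget in slots $h+1,\dots,K$. Thus $B(E)\le(K-h)tc_h\le(K-h)B_i$, and at most $K-h$ members of $E$ have budget at least $B_i$. Since $|S|\le h$, at most $K$ members of $S\cup E$ do.
\end{proof}

\head{Attainable Payments at $t$.}
Let $q_i$ count the items of $i$ that bid $t$, and let $T=\{i:q_i>0\}$. Put $\Phi(m)=c_{h+1}+\dots+c_{h+m}$, which is concave in the integer $m$. An order of the threshold groups gives each member of $T$ a total CTR. This vector lies in
\[
\mathcal P=\bigl\{x\in\R^T:\ x(U)\le\Phi(q(U))\text{ for all }U\subseteq T,\ \ x(T)=\Phi(q(T))\bigr\},
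\]
and every prefix of the order makes its inequality tight. The expected payments at the threshold thus lie in $t\mathcal P$. This is the capacity polytope of~\cite{HLYW26}, where it is described by $n^{O(K)}$ inequalities. We use instead a form of the classical test for majorization. Let
\[
\Xi=\{c_{h+1},\dots,c_K,0\},\qquad D(\xi)=\sum_{k=h+1}^K(c_k-\xi)^+.
\]

\begin{lemma}[Capacity Test]\label{lem:test}
For $\mu\ge0$, we have $y\in\mu\mathcal P$ if and only if $y(T)=\mu D(0)$ and
\[
\sum_{i\in T}(y_i-\mu\xi q_i)^+\le\mu D(\xi)\qquad(\xi\in\Xi).
\]
\end{lemma}

\begin{proof}
Since $q(T)>K$, we have $\Phi(q(T))=D(0)$. For integers $m\ge0$ and $\xi\in\Xi$, we have $\Phi(m)\le\xi m+D(\xi)$, with equality for $\xi=c_{h+m+1}$. So the inequalities of $\mu\mathcal P$ are equivalent to $y(U)-\mu\xi q(U)\le\mu D(\xi)$ for all $U$ and $\xi$. Now maximize over $U$.
\end{proof}

The next lemma realizes every point of $t\mathcal P$. It is the usual descent through faces, also used in~\cite{HLYW26}, with a step that takes polynomial time for all $K$.

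\begin{lemma}[Decomposition of Threshold Payments]\label{lem:decompose}
Given $t>0$ and $y\in t\mathcal P$ over a real number field, one can compute a distribution on at most $|T|$ orders of the threshold groups with expected payments $y$. The time is polynomial in $L$, the degree of the field, and the encoding length of $(y,t)$.
\end{lemma}

\begin{proof}
Maintain a residual $y\in\mu\mathcal P$ and an ordered partition of $T$. Every union $U$ of initial blocks is kept \emph{tight}, meaning $y(U)=\mu\Phi(q(U))$. Start with $\mu=t$ and a single block.

In each round, take an order that refines the partition, and let $x$ be its CTR vector. Let $\lambda\le\mu$ be maximal with $y-\lambda x\in(\mu-\lambda)\mathcal P$. Give this order probability $\lambda/t$, and replace $(y,\mu)$ by $(y-\lambda x,\mu-\lambda)$. The unions of initial blocks remain tight. If the new $\mu$ is zero, then $y=0$ and we stop.

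Otherwise some set $U$ with $x(U)<\Phi(q(U))$ is now tight. The vectors $y/\mu$ and $x$ have equal sums on each block, so $U$ is not a union of blocks. Split each block into its part inside $U$ followed by its part outside $U$. The function $\Phi(q(\cdot))$ is submodular, so tight sets are closed under union and intersection, and the invariant is preserved. The partition becomes strictly finer, so there are at most $|T|$ rounds.

To find $\lambda$ and $U$, apply Lemma~\ref{lem:test}. For each $\xi$, the set of $i$ with $y_i-\lambda x_i>(\mu-\lambda)\xi q_i$ changes at no more than $|T|$ values of $\lambda$. It suffices to enforce the inequalities of $(\mu-\lambda)\mathcal P$ for these polynomially many sets. The step length is then either $\mu$ or a ratio $(\mu\Phi(q(U))-y(U))/(\Phi(q(U))-x(U))$ with a rational denominator. Each round thus applies to $(y,\mu)$ a rational linear map of encoding length $L^{O(1)}$, and all numbers keep polynomial length.
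\end{proof}

\head{Eliminating the Crowd.}
Each $j\in E$ must pay $y_j=B_j$. Each $j\in Z$ has multiplier one and may pay any $y_j\in[0,B_j]$. We keep only the total $Y=y(Z)\in[0,B(Z)]$. For every $z\ge0$,
\begin{equation}\label{eq:water}
\sum_{j\in Z}(y_j-zq_j)^+=Y-\sum_{j\in Z}\min\{y_j,zq_j\}\ \ge\ \Bigl(Y-\sum_{j\in Z}\min\{B_j,zq_j\}\Bigr)^+.
\end{equation}
One choice of payments gives equality for all $z$ at once. Take $y_j=\min\{B_j,z_0q_j\}$, with $z_0\ge0$ chosen to make the total $Y$. For $z\ge z_0$ both sides vanish, and for $z<z_0$ the two sums of minima agree term by term.

\head{Candidate Equilibrium System.}
Cut $(0,u_{2K}]$ into points and open intervals at all numbers $u_j$ and $B_j/(c_k\bar q_j)$, where $k\in[K]$ and $\bar q_j$ is the size of $j$'s top group. A \emph{configuration} consists of four choices:
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item one of these $O(nK)$ pieces $I$, which fixes $\{i:u_i>t\}$ and $Z$ for $t\in I$;
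\item a set $S$ permitted by Lemma~\ref{lem:contenders}, which fixes $E$;
\item for each $i\in S$, a nonempty initial segment of \emph{upper} groups, followed by at most one \emph{threshold} group and then by \emph{lower} groups, with $h\le K-1$ upper items in total;
\item an $S$-chain, whose terms restrict to orders $\rho^0,\dots,\rho^{|S|}$ of the upper groups.
\end{enumerate}
Here $q_i$ is the size of the chosen threshold group, or zero, for $i\in S$, and $q_j=\bar q_j$ for $j\in E\cup Z$. The unknowns are $t$, $Y$, the weights $w_0,\dots,w_{|S|}$, and $\alpha_i,y_i$ for $i\in S$. Let $p_i$ be $i$'s expected payment for its upper items when $\rho^k$ has probability $w_k$, under the price rule stated before Lemma~\ref{lem:contenders}. It is a polynomial of degree at most two in the unknowns. We require
\begin{equation}\label{eq:crowd}
\left\{\begin{aligned}
&t\in I,\quad \alpha_S\in(0,1]^S,\quad w\ge0,\quad \textstyle\sum_kw_k=1,\quad 0\le Y\le B(Z),\\
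&\text{upper, threshold, and lower groups of $S$ bid $>t$, $=t$, and $<t$, respectively},\\
&\rho^0,\dots,\rho^{|S|}\text{ are valid at }\alpha_S,\qquad y_i=0\text{ if }q_i=0,\\
&p_i+y_i\le B_i,\quad(1-\alpha_i)(B_i-p_i-y_i)=0\qquad(i\in S),\\
&y(S)+B(E)+Y=tD(0),\\
&\sum_{i\in S}(y_i-t\xi q_i)^++\sum_{j\in E}(B_j-t\xi q_j)^+
+\Bigl(Y-\sum_{j\in Z}\min\{B_j,t\xi q_j\}\Bigr)^+\le tD(\xi)\quad(\xi\in\Xi).
\end{aligned}\right.
\end{equation}

\head{Correctness and Running Time.}
\begin{proof}[Proof of Theorem~\ref{thm:budget}]
Take a chain equilibrium from Lemma~\ref{lem:exist}. If $u_{2K}<t$, Phase~I succeeds, and we have shown that its output is always correct. Otherwise the equilibrium determines a configuration, by Lemma~\ref{lem:contenders} and restriction of its chain to $S$. It satisfies~\eqref{eq:crowd} by Lemma~\ref{lem:test} and~\eqref{eq:water}. So one of the phases finds a solution.

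Conversely, take a solution of~\eqref{eq:crowd} and define the remaining multipliers by~\eqref{eq:recover}. Exactly $h\le K-1$ items bid above $t$, and at least $K+1$ advertisers have an item bidding $t$. Hence $t$ is the $K$th highest bid and the price rule applies. Set $y_j=B_j$ on $E$, and divide $Y$ among $Z$ so that equality holds in~\eqref{eq:water}. Then $y\in t\mathcal P$ by Lemma~\ref{lem:test}.

Draw an upper order from $w$ and a threshold order from Lemma~\ref{lem:decompose}, and append the remaining groups in order of their bids. The system enforces the equilibrium conditions on $S$. Members of $E$ spend their budgets exactly. All other advertisers have multiplier one and stay within budget. This is an ABE-B on at most $Kn$ rankings. To shrink the support, discard rankings one at a time as long as the same expected payments remain attainable, testing this by linear programming~\cite{AB94}. By Carath\'eodory's theorem at most $n+1$ rankings remain.

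Phase~I has the cost of Theorem~\ref{thm:adv} with $2K$ advertisers. In Phase~II, the four choices have $O(nK)$, at most $2^K$, at most $(2K)^K$, and $(K+1)^{O(K)}$ possibilities. On $I$, the sums over $E$ and $Z$ in the last line of~\eqref{eq:crowd} are affine in $t$. The other $|S|+1$ positive parts have arguments that are nonincreasing in $\xi$, so each has at most $K+2$ sign patterns over $\Xi$. We enumerate these patterns and add them as constraints. The result has $O(K)$ variables and $O(K^2)$ constraints of degree at most three, with coefficients of length $L^{O(1)}$. Each system is solved in time $(K+1)^{O(K)}L^{O(1)}$. Its solution lies in a field of degree $2^{O(K)}$, so the recovery fits the same bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n\le K$, use Theorem~\ref{thm:adv} and $nK+1\le(K+1)^2$. Otherwise use Theorems~\ref{thm:roi} and~\ref{thm:budget}. Lemma~\ref{lem:truncate} restores the full catalogs.
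\end{proof}

\section{Lower Bounds by Digit Packing}

An instance of \EoL{}~\cite{Pap94} consists of circuits $\mathsf S,\mathsf P:\{0,1\}^b\to\{0,1\}^b$ with $\mathsf P(0)=0\ne\mathsf S(0)$. A solution is a string $u$ such that $\mathsf P(\mathsf S(u))\ne u$ or $\mathsf S(\mathsf P(u))\ne u\ne0$. The \emph{size} $N$ counts the inputs, outputs, and gates, which have fan-in at most two. Theorem~\ref{thm:lower} follows from one unconditional reduction.

\begin{theorem}[Packing a Circuit into an Auction]\label{thm:reduction}
There is an integer $C\ge2$ with the following property. Suppose we are given integers $n\ge C$ and $K\ge Cn$, and an \EoL{} instance of size
\[
N\le\frac nC\log_2\frac Kn.
\]
In time $K^{O(1)}$ we can construct an auction of either model with $n$ advertisers, $K$ items, and $K$ slots of CTR one. The multipliers of any exact equilibrium, known to $K^{O(1)}$ bits, yield a solution of the instance in time $K^{O(1)}$.
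\end{theorem}

The proof passes from \EoL{} to a labeling of the plane, then to a small network of step functions, and finally to an auction.

\subsection{A Planar Labeling of Linear Size}

We need the reduction of~\cite{CD09} with only a constant-factor increase in circuit size, so we include a proof.

\begin{lemma}[Planar Labeling]\label{lem:label}
Let $Q=16\cdot2^b$. In polynomial time one can construct a circuit of size $O(N)$ for a map $\lambda:\{0,\dots,Q\}^2\to\{-1,1\}^2$ such that:
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item $\lambda_j(z)=1$ when $z_j=0$, and $\lambda_j(z)=-1$ when $z_j=Q$;
\item if $\lambda_1$ and $\lambda_2$ each take both values on the corners of a unit square, then this square yields a solution of the \EoL{} instance in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\mathsf P(\mathsf S(0))=0$, since otherwise $0$ is a solution and any labeling satisfying (a) will do. Identify strings with integers, and draw an arc $u\to v$ when $\mathsf S(u)=v\ne u$ and $\mathsf P(v)=u$. Vertex $0$ has one outgoing arc and no incoming arc. Any other vertex with unequal in-degree and out-degree is a solution.

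Divide $[0,2^b]^2$ into cells $[p,p+1]\times[q,q+1]$, indexed by $(p,q)$. For each arc $u\to v$, send one unit of flow from cell $(u,u)$ along row $u$ to cell $(v,u)$, and then along column $v$ to cell $(v,v)$. Let one more unit enter cell $(0,0)$ through its left side. A cell with nonzero net outflow is of the form $(u,u)$ for a solution $u$.

Let $f(p,q)$ be the rightward flow across the segment from $(p,q)$ to $(p,q+1)$. Let $g(p,q)$ be the upward flow across the segment from $(p,q)$ to $(p+1,q)$. Row $q$ is used only by the arc leaving $q$, and column $p$ only by the arc entering $p$. So $f,g\in\{-1,0,1\}$, and both are computed by $O(1)$ comparisons and evaluations of $\mathsf S$ and $\mathsf P$.

We now define an angle $\vartheta:[0,2^b]^2\to\R/4\mathbb Z$. At integer points it equals $\phi$, where for $p,q\ge1$
\[
\phi(0,0)=0,\qquad\phi(p,0)=1,\qquad\phi(p,q)=2,\qquad\phi(0,q)=3.
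\]
Along the rightward and upward unit segments from any integer point $(p,q)$, it changes linearly by
\[
\phi(p+1,q)-\phi(p,q)+4g(p,q)\qquad\text{and}\qquad\phi(p,q+1)-\phi(p,q)-4f(p,q),
\]
respectively. The total change counterclockwise around a cell is $-4$ times its net outflow. If this is zero, lift the four corner angles to real numbers with the prescribed differences and interpolate bilinearly. In the interior of any other cell, set $\vartheta=0$. Finally, let $\lambda(z)$ be $(1,1)$, $(-1,1)$, $(-1,-1)$, or $(1,-1)$ when $\lfloor\vartheta(z/16)\rfloor$ is $0$, $1$, $2$, or $3$ modulo $4$. The label depends on a constant amount of data about one cell, so its circuit has size $O(N)$.

On the bottom, right, top, and left sides of the domain, the angle lies in $[0,1]$, $[1,2]$, $[2,3]$, and $[-1,0]$, respectively. The last statement uses $f(0,0)=1$. This proves (a).

A unit square of the fine grid lies in one cell. If that cell has zero net outflow, both partial derivatives of the lifted angle are at most $7$ in absolute value. The angle then varies by at most $14/16$ over the square, so only two consecutive labels can occur. Consecutive labels agree in one coordinate, which proves (b).
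\end{proof}

\subsection{Step Networks}

\begin{definition}[Step Network]
A \emph{staircase} is specified by rationals $\sigma_0>\dots>\sigma_m$ and $0=\theta_0<\dots<\theta_{m+1}=1$. It is the graph of the nonincreasing step function with these breakpoints and values, together with the vertical segments $\{\sigma_k\}\times[\theta_k,\theta_{k+1}]$.

A \emph{step network} gives each node $i$ a staircase $\Gamma_i$ and a linear form $s_i(x)=\sum_{j\ne i}\gamma_{ji}x_j$ with rational weights $\gamma_{ji}\ge0$. A vector $x$ with entries in $[0,1]$ is an \emph{$\varepsilon$-solution} if each point $(s_i(x),x_i)$ is within $\ell_\infty$ distance $\varepsilon$ of $\Gamma_i$. A \emph{solution} is a $0$-solution. The \emph{size} of the network counts its nodes, nonzero weights, and breakpoints.
\end{definition}

\head{Basic Gates.}
A node with $m=0$ is a comparator: it equals $1$ when its argument is below $\sigma_0$ and $0$ when its argument is above. Three comparators compute a clipped linear function. Let $s$ be a form with nonnegative weights. Let node $p$ compare $s+y$ with $\sigma$, let $p'$ compare $p$ with $1/2$, and let $y$ compare $p'$ with $1/2$. Then $s+y<\sigma$ forces $y=1$, and $s+y>\sigma$ forces $y=0$. Hence $y$ is $\sigma-s$ clipped to $[0,1]$.

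In particular we can compute $1-x_j$, and so we can use weights of either sign. After an affine rescaling, a node can hold a number from any given rational interval. Any step function is a difference of two nonincreasing ones whose breakpoints are among its own. We can therefore evaluate a step function with $k$ pieces using $O(1)$ nodes and size $O(k)$. The result is exact unless the argument is a breakpoint.

\begin{lemma}[Digit Packing]\label{lem:pack}
For every integer $\ell\ge1$, one can construct in time $(4^\ell N)^{O(1)}$ a step network with $O(\lceil N/\ell\rceil)$ nodes and size $O(4^\ell\lceil N/\ell\rceil)$, every solution of which yields a square as in Lemma~\ref{lem:label}(b).
\end{lemma}

\begin{proof}
\emph{A program with three registers.}
Sort the gates of the labeling circuit topologically as $1,\dots,N'$, where $N'=O(N)$, and give each exactly two input wires. Number the wires so that gate $j$ reads wires $2j-1$ and $2j$, and the outputs are wires $2N'+1$ and $2N'+2$. For a gate or input bit $g$, let $W(g)=\sum_e4^{-e}$, summed over the wires $e$ that $g$ feeds.

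The program has real registers $r_1,r_2,m$. It starts from nonintegers $r_1,r_2\in(0,Q+1)$ and $m=0$, and computes $\lambda(\lfloor r_1\rfloor,\lfloor r_2\rfloor)$. First, for $r=r_1$ and then $r=r_2$, it processes $k=\log_2Q,\dots,0$. If $r>2^k$, it subtracts $2^k$ from $r$ and adds $W(g)$ to $m$, where $g$ is the corresponding input bit. Since $r$ is not an integer, it never equals $2^k$.

Next it processes the gates, maintaining the following invariant before gate $j$:
\[
m=\sum_{e\ge2j-1}\mu_e4^{-e}.
\]
Here $\mu_e\in\{0,1\}$ is the value of wire $e$ if its source has been processed, and zero otherwise. The two inputs of gate $j$ are available at this time, and
\[
4^{2j}m\in4\mu_{2j-1}+\mu_{2j}+[0,1/3].
\]
Comparing $4^{2j}m$ with $1/2$, $2$, and $9/2$ reveals both inputs, and equality never occurs. The program subtracts these two digits from $m$, and adds $W(j)$ if the gate evaluates to one. After the last gate, the same comparisons reveal the two outputs.

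\emph{Merging instructions.}
Each instruction adds to the registers a vector that is a step function, with at most four pieces, of one \emph{control} register. The control register is first $r_1$, then $r_2$, and then $m$. Consider up to $\ell$ consecutive instructions with the same control register. On each piece of the first instruction the control register is shifted by a constant, so the second instruction cuts that piece into at most four, and so on. The block is therefore a single instruction with at most $4^\ell$ pieces, all described by numbers of $O(N)$ bits. At each of its breakpoints, one of the original instructions meets one of its own breakpoints. This never happens for noninteger inputs.

There are $O(\lceil N/\ell\rceil)$ blocks. The basic gates implement each with $O(1)$ nodes and size $O(4^\ell)$, using new nodes for the new register values. Clip the registers to $[0,Q+1]$ and the outputs to $[-1,1]$. This has no effect on a run with noninteger inputs.

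\emph{Closing the loop.}
Add two nodes holding $z_1,z_2\in[0,Q]$. Run five copies of the program, on the inputs $(z_1+k/5,z_2+k/5)$ for $k=0,\dots,4$. Make $z_j$ a comparator that equals $Q$ if the sum of the five $j$th outputs is positive, and $0$ if it is negative.

In any solution, at least three copies have two noninteger inputs. These copies correctly label corners of one unit square, which has $\lfloor z\rfloor$ as a corner. Suppose they all report $\lambda_j=1$. Then the sum is at least $3-2>0$, so $z_j=Q$, and Lemma~\ref{lem:label}(a) says that they all report $-1$. This is a contradiction, and the case $\lambda_j=-1$ is symmetric. So each coordinate takes both values on the square.
\end{proof}

The auction will produce only an approximate solution. A standard rounding argument, as in~\cite{EY10}, shows that this is enough.

\begin{lemma}[Rounding]\label{lem:round}
For a network of encoding length $L_0$, one can compute $\varepsilon_0=2^{-L_0^{O(1)}}$ such that any rational $\varepsilon_0$-solution can be turned into a solution in polynomial time.
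\end{lemma}

\begin{proof}
For each $i$, choose a segment or ray of $\Gamma_i$ within $\varepsilon_0$ of the given point $(s_i(x),x_i)$. Minimize $e\ge0$ over all $x'$ with entries in $[0,1]$ such that each $(s_i(x'),x'_i)$ is within $e$ of the chosen piece. The pieces are axis-parallel, so this is a linear program. Its optimum is at most $\varepsilon_0$ and has bit length $L_0^{O(1)}$, whichever pieces were chosen. For small enough $\varepsilon_0$ it is therefore zero.
\end{proof}

\subsection{Simulating a Network by an Auction}

\begin{lemma}[One Advertiser per Node]\label{lem:auction}
Given a step network and a rational $\varepsilon>0$, one can construct in polynomial time a rational $\delta>0$ and an auction of either model. It has one advertiser per node and two further advertisers $0$ and $0'$. Its number of items is linear in the size of the network, and can be padded to any larger number. All items are displayed with CTR one. In every exact equilibrium, the equations
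\[
\alpha_i/\alpha_0=1-\delta+\delta x_i
\]
define an $\varepsilon$-solution $x$.
\end{lemma}

We give the construction and then the proof. Number the nodes $1,2,\dots$, and call advertiser $0$ the \emph{guard}. Since every CTR is one, the value $V_i$ of an advertiser is just the total value of its items.

\head{Bands.}
Perturb the nonzero weights by at most $\varepsilon/2$ in total, so that they are positive and distinct. It now suffices to obtain an $\varepsilon/2$-solution. For $k\ge1$, write $\Delta_{ik}=\sigma_{i,k-1}-\sigma_{ik}$ for the width of the $k$th step of $\Gamma_i$. Choose rationals $e_{ik}\in(0,\Delta_{ik})$ that are distinct from each other and from the weights. Create a \emph{band} of three items for each nonzero weight and each step:
\begin{center}\small
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Band}&\multicolumn{3}{l}{\textbf{Owner: Value}}\\
\midrule
Weight $\gamma_{ji}$&$i$: $(1+2\delta)\gamma_{ji}$&$j$: $\gamma_{ji}$&$0$: $(1-2\delta)\gamma_{ji}$\\
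Step $(i,k)$&$i$: $e_{ik}$&$0$: $(1-\delta+\delta\theta_{ik})e_{ik}$&$0$: $(1-\delta+\delta\theta_{ik})e_{ik}-\delta\Delta_{ik}$\\
\bottomrule
\end{tabular}
\end{center}
As $\delta\to0$, the bands shrink to distinct positive points. Choose $\delta\le1/10$, of polynomial bit length, so that they occupy disjoint positive intervals even when node items are scaled by factors in $[1-\delta,1]$. Define
\[
C_i=(1-\delta)\sum_j\gamma_{ji}+(1-2\delta)\sum_j\gamma_{ij}+\sum_k\bigl((1-\delta+\delta\theta_{ik})e_{ik}-\delta\Delta_{ik}\bigr).
\]

\head{Control Zones.}
Let $W_0$ exceed the total value of all band items and every $|\sigma_{i0}|$, and put $W_i=100^iW_0$. Node $i$ receives a \emph{small} item of value $W_i$ and a \emph{large} item of value $10W_i$. This completes its catalog, so $11W_i\le V_i\le11W_i+W_0$. The guard receives items of values $(1-\delta)W_i$, $G_i$, and $10W_i$, where $G_i$ is defined by
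\begin{equation}\label{eq:tune}
V_i/2=(1-\delta)W_i+G_i+C_i+\delta\sigma_{i0}.
\end{equation}
Since $0\le C_i\le W_0$, we have $4W_i\le G_i\le5W_i$.

\head{Anchors.}
Let $\omega$ be half the smallest value used so far. Give each of $0$ and $0'$ an item of value $\omega$. For padding, give the guard more copies of this item. Let $s$ be the total value of all items so far. Finally, give each of $0$ and $0'$ an item of value $\Lambda=2s$ and an item of value $H$, where
\[
H>2M\Lambda^2/\omega,\qquad \eta:=M\Lambda/H\le\min\{1/100,\ \varepsilon\delta/(2s)\}.
\]
This defines the ROI auction, whose cap satisfies $A>3$. In the budget auction, set $B_i=V_i/2$ for each node, and give $0$ and $0'$ budgets larger than the total value of all items.

\begin{proof}[Proof of Lemma~\ref{lem:auction}]
Fix an exact equilibrium, and write $P_i$ for expected payments and $g=\alpha_0$.

\smallskip\noindent
\emph{Step 1: A common reference.} We show that $\alpha_{0'}=g$, and that for some $\kappa$ with $|\kappa-1|\le\eta$, every node satisfies
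\begin{equation}\label{eq:node}
P_i/g\le\kappa V_i/2,\qquad\text{with equality if }\alpha_i<g.
\end{equation}
In the budget model, $0$ and $0'$ have positive slack, so both multipliers are one and $\kappa=1$ works.

In the ROI model all multipliers are at least one. A node has $V_i\le s<\Lambda$, so none of its items bids strictly more than either $\Lambda$-item. Suppose $\alpha_p>\alpha_{p'}$, where $\{p,p'\}=\{0,0'\}$. The $H$-item and $\Lambda$-item of $p$ together pay at least $\alpha_{p'}(H+\Lambda)$, whereas $V_p\le H+\Lambda+s$. Hence $\alpha_{p'}<2$. Moreover, an $\omega$-item of $p$ cannot strictly outbid the $\Lambda$-item of $p'$, as it would pay at least $\Lambda>s$. So $\alpha_p<2\Lambda/\omega$. The $H$-item of $p$ precedes all items of $p'$, and every other item not owned by $p'$ bids at most $2\Lambda^2/\omega$. Thus $P_{p'}\le2M\Lambda^2/\omega<H\le V_{p'}$. Positive slack requires $\alpha_{p'}=A>3$, a contradiction.

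Therefore $\alpha_{0'}=g$. The two $H$-items come first, and all other items bid at most $g\Lambda$. The first $H$-item pays $gH$ and every other item pays at most $g\Lambda$, so
\[
gH\le P_0+P_{0'}\le g(H+M\Lambda),\qquad 2H\le V_0+V_{0'}\le2H+3\Lambda.
\]
Feasibility gives $g\le2+3\Lambda/H<A$. Both slacks are then zero, which gives $2H\le g(H+M\Lambda)$. So $\kappa=2/g$ satisfies $|\kappa-1|\le\eta$, and~\eqref{eq:node} is the ROI condition of node $i$.

From now on we divide all bids and payments by $g$, and write $\rho_i=\alpha_i/g$. The items of $0$ and $0'$ then bid their values. Note that $5.4W_i<\kappa V_i/2<5.6W_i$.

\smallskip\noindent
\emph{Step 2: Every $\rho_i$ lies in $[1-\delta,1]$.}
If $\rho_i>1$, the large item of $i$ pays at least $10W_i$, contradicting~\eqref{eq:node}. So all $\rho_i\le1$.

Suppose some $\rho_i<1-\delta$, and take the largest such $i$. All items in higher zones, and the $\Lambda$-items and $H$-items, bid above $10W_i$. All items in lower zones and bands, and the $\omega$-items, bid at most $W_i/10$. The large item of $i$ bids below $10W_i$ and thus pays at most $G_i$. Its small item bids below $(1-\delta)W_i$ and thus pays at most $W_i/10$. Its band items pay at most $W_0$ in total. The sum is at most $5.11W_i$, contradicting the equality in~\eqref{eq:node}.

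\smallskip\noindent
\emph{Step 3: The staircase conditions.}
By Step~2, every $x_i$ lies in $[0,1]$ and the bands do not interleave. In the band of $\gamma_{ji}$, the three items appear in the listed order. Node $i$ pays $(1-\delta+\delta x_j)\gamma_{ji}$ there, and node $j$ pays $(1-2\delta)\gamma_{ji}$.

In step band $(i,k)$, the lower guard item comes last because $e_{ik}<\Delta_{ik}$. Let $\chi_{ik}$ be the probability that $i$'s item precedes the upper guard item. It is $1$ if $x_i>\theta_{ik}$ and $0$ if $x_i<\theta_{ik}$. The expected payment of $i$ in all bands is therefore
\[
C_i+\delta\Bigl(s_i(x)+\sum_k\Delta_{ik}\chi_{ik}\Bigr).
\]
The small item pays at most $(1-\delta)W_i$, with equality if $x_i>0$. The large item pays at least $G_i$, with equality if $x_i<1$. Put $\hat s_i=\sigma_{i0}-\sum_k\Delta_{ik}\chi_{ik}$. By~\eqref{eq:tune}, the total payment is at least $V_i/2+\delta(s_i(x)-\hat s_i)$ if $x_i>0$, and at most this amount if $x_i<1$. Since $|\kappa-1|V_i/2\le\eta s\le\varepsilon\delta/2$, condition~\eqref{eq:node} gives
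\[
x_i>0\ \Longrightarrow\ s_i(x)\le\hat s_i+\varepsilon/2,
\qquad
x_i<1\ \Longrightarrow\ s_i(x)\ge\hat s_i-\varepsilon/2.
\]
The point $(\hat s_i,x_i)$ lies on $\Gamma_i$. If $x_i=0$, so does the whole ray to its right, and if $x_i=1$, so does the whole ray to its left. In every case $(s_i(x),x_i)$ is within $\varepsilon/2$ of $\Gamma_i$.
\end{proof}

\subsection{Completing the Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Put $\ell=\lfloor\frac14\log_2(K/n)\rfloor$. For large $C$ we have $\ell\ge\frac18\log_2(K/n)$, and so $N/\ell\le8n/C$. The network of Lemma~\ref{lem:pack} has $O(n/C+1)$ nodes, which is at most $n-2$ for large $C$. Add isolated comparators until there are exactly $n-2$ nodes. The size is $O(4^\ell n)=O(n\sqrt{K/n})$, and the encoding length is $K^{O(1)}$ because $N\le K$.

Apply Lemma~\ref{lem:auction} with $\varepsilon=\varepsilon_0/2$. For large $C$ it uses at most $K$ items, and we pad to exactly $K$. In both models $\alpha_0\ge1$, so $K^{O(1)}$ bits of the equilibrium multipliers give a rational $\varepsilon_0$-solution. Lemmas~\ref{lem:round}, \ref{lem:pack}, and~\ref{lem:label} turn it into a solution of \EoL.
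\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Theorem~\ref{thm:reduction}, we have $L=K^{O(1)}$, and an equilibrium algorithm with running time $\mathcal T$ solves \EoL{} in time $(K\mathcal T)^{O(1)}$. The constants in these exponents are universal. Let $N$ be large.

For (a), fix $n\ge C$ and take $K=n2^{\lceil CN/n\rceil}$. If $\mathcal T=O(L^{cn})$, the total time is $2^{O((c+1/n)N)}$. This contradicts Hypothesis~\ref{hyp:eth} when $c$ is small and $n$ is large.

For (b), take $n=CN$ and $K=Cn$. The total time is $2^{O(cN)}N^{O(1)}$.

For (c), take the least $n$ for which $K=\lceil n^{1+\xi}\rceil$ meets the conditions of Theorem~\ref{thm:reduction}. Then $n\log_2(K/n)\le2CN$ and $K$ is polynomial in $N$. The total time is again $2^{O(cN)}$ times a polynomial in $N$.

Finally, an algorithm with time $2^{K^{1-\xi}}L^{O(1)}$ solves \EoL{} in time $2^{O(N^{1-\xi})}$, by the choice in (b). For an algorithm with time $2^{n^d}L^{n^{1-\xi}}$, where $d\ge1$, take $n=\lceil N^{1/(2d)}\rceil$ and $K$ as in (a). The total time is $2^{O(\sqrt N+N/n^\xi)}$. Both bounds contradict the hypothesis of~\cite{BPR16,Rub16}.
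\end{proof}

\section{Conclusion}

The two ways in which a GSP market can be small behave differently. With few slots, an exact equilibrium can be found in time that is polynomial in the input with a universal degree. With few advertisers, the degree is $O(n)$, and it is $\Omega(n)$ under Hypothesis~\ref{hyp:eth}. Both statements hold for budgets and for ROI.

One gap remains. When $n$ is comparable to $K$, the bounds are $2^{\Omega(K)}$ and $2^{O(K\log K)}$. Our reduction spends separate items on the steps of each staircase. A lower bound of $K^{\Omega(K)}$ would seem to require many advertisers to share these items without disturbing one another's prices.

\end{document}
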